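\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\PS}[1]{$(\text{PS})_{#1}$}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\R \text{P}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb Z}

\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf A short proof of Perera's theorem on pairs of higher critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Perera that obtains, from an equality of cohomological indices, two critical points with nontrivial critical groups in consecutive dimensions. We write down a single Alexander-Spanier cochain, which detects the first point and whose coboundary detects the second. The argument needs no linking theorem, exact sequence, or excision, and it is the same in finite and infinite dimensions.
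\end{abstract}

\section{Introduction and statement of results}

Our aim is to give a direct proof of the abstract critical point theorem that Perera \cite{Pe21} introduced to treat problems such as
\[
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda\, |u|^{p-2}\, u + \mu\, |u|^{\sigma - 2}\, u + |u|^{q-2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\]
with $\Omega \subset \R^N$ a bounded domain, $1 < \sigma < p < q$, and $\mu > 0$ small. For $\lambda$ below the first eigenvalue, one looks for a local minimizer and a mountain pass point (see Ambrosetti et al.\ \cite{ABC}). For larger $\lambda$ these are replaced by two higher critical points. Theorems that produce such pairs from a linear splitting of the space were known earlier (see Perera \cite{Pe97}, Girouard \cite{Gi}, and Candito et al.\ \cite{CMP}). The theorem of \cite{Pe21} needs no splitting, so it also applies when $p \ne 2$. Further applications are given in Perera \cite{Pe22}.

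To state it, fix a Banach space $W$ and a bounded symmetric set $\M \subset W \setminus \set{0}$ that $u \mapsto u/\|u\|$ maps homeomorphically onto the unit sphere. Thus $(t,u) \mapsto tu$ is a homeomorphism of $(0,\infty) \times \M$ onto $W \setminus \set{0}$, and we put $\pi_\M(tu) = u$. For $I \subset \R$ and $X \subset W$, write $IX = \set{tu : t \in I,\, u \in X}$. The cohomological index $i$ and the critical groups $C^q(E,u)$ are recalled in Section \ref{Section 2}.

\begin{theorem}[{\cite[Theorem 1.1]{Pe21}}] \label{Theorem 1}
Let $A_0, B_0 \subset \M$ be closed, symmetric, and disjoint, with
\[
i(A_0) = i(\M \setminus B_0) = k < \infty.
\]
Given $w_0 \in \M \setminus A_0$ and $0 \le r < \rho < R$, put
\begin{gather*}
A_1 = \set{w_0} \cup \set{\pi_\M((1 - s)\, v + sw_0) : v \in A_0,\, 0 \le s \le 1},\\[5pt]
A^\ast = [r,R]\, A_1, \qquad A = rA_1 \cup [r,R]\, A_0 \cup RA_1,\\[5pt]
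B^\ast = [0,\rho]\, B_0, \qquad B = \rho B_0.
\end{gather*}
Suppose that $E \in C^1(W,\R)$ and $a < b$ satisfy
\begin{equation} \label{1}
a < \inf_{B^\ast}\, E, \qquad \sup_A\, E < \inf_B\, E, \qquad \sup_{A^\ast}\, E < b,
\end{equation}
and that the Palais-Smale condition {\em \PS{c}} holds at every level $c \in (a,b)$. Then there are critical points $u_1, u_2$ of $E$ such that
\[
\inf_{B^\ast}\, E \le E(u_1) \le \sup_A\, E, \qquad \inf_B\, E \le E(u_2) \le \sup_{A^\ast}\, E.
\]
When $E^{-1}((a,b))$ contains only finitely many critical points, we can also arrange that
\[
C^k(E,u_1) \ne 0, \qquad C^{k+1}(E,u_2) \ne 0.
\]
\end{theorem}

Listing $w_0$ separately in $A_1$ matters only when $A_0 = \emptyset$. In that case $A_1 = \set{w_0}$ is the reading used in the applications in \cite{Pe21}.

The only earlier proof we know of is the original one. It starts from a quoted linking theorem for cones (see Perera et al.\ \cite[Proposition 3.26]{PAO}) and derives a second linking theorem by excision and three commutative diagrams. It then reaches the sublevel sets of $E$ through three more diagrams and the contractibility of the unit sphere, and so it is written only for $\dim W = \infty$.

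In Section \ref{Section 2} we replace all of this with one formula. The index hypothesis gives an explicit cochain $z$ whose coboundary is supported on the cone over $B_0$. Multiplying by an indicator function $\chi$ that cuts this cone along $B$ gives
\[
\xi = \chi\, \delta z.
\]
Then $\xi$ detects $u_1$ and $\delta \xi$ detects $u_2$. Apart from definitions, we quote only the homotopy invariance of cohomology, the monotonicity of the index, and the standard fact from Morse theory that is also used in \cite{Pe21} (Proposition \ref{Proposition 2}).

\begin{remark}
The devices we use are classical. The conclusion of Lemma \ref{Lemma 1} is known (see Cingolani and Degiovanni \cite[Theorem 3.6]{CD}, Degiovanni and Lancelotti \cite[Theorem 2.7]{DL}, and \cite[Proposition 3.26]{PAO}), and our proof of it is the transfer argument for a double cover, carried out on cochains. The cochain $e^m$ below is the indicator of the alternating simplices of Fan \cite{Fa} (see also Panina and \v{Z}ivaljevi\'{c} \cite{PZ}). Multiplication by a cutoff is the usual way to compute a Mayer-Vietoris coboundary. The contractible pieces of $A$ and the choice of sublevel sets come from \cite{Pe21}. What is new here is the direct construction of one cochain that gives both critical points.
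\end{remark}

\section{Proof of Theorem \ref{Theorem 1}} \label{Section 2}

We first recall Alexander-Spanier cohomology with $\Z_2$ coefficients (see Spanier \cite[Chapter 6, Sections 4 and 5]{Sp}). A $q$-cochain is an arbitrary function $\varphi : W^{q+1} \to \Z_2$. Its coboundary, and its product with an $m$-cochain $\psi$, are
\begin{gather*}
\delta \varphi(u_0,\dots,u_{q+1}) = \sum_{j=0}^{q+1} \varphi(u_0,\dots,\widehat{u}_j,\dots,u_{q+1}),\\[5pt]
\varphi \psi(u_0,\dots,u_{q+m}) = \varphi(u_0,\dots,u_q)\, \psi(u_q,\dots,u_{q+m}).
\end{gather*}
They satisfy $\delta \delta = 0$ and $\delta(\varphi \psi) = (\delta \varphi)\, \psi + \varphi\, \delta \psi$. For $X \subset W$, write $\varphi \equiv \psi$ on $X$ if each point of $X$ has a neighborhood $V$ in $X$ such that $\varphi$ and $\psi$ agree on all tuples from $V$. This relation passes to subsets and is preserved by $\delta$.

We call $\varphi$ a {\em cocycle on} $X$ if $\delta \varphi \equiv 0$ on $X$, and a {\em coboundary on} $X$ if $\varphi \equiv \delta \psi$ on $X$ for some $\psi$. For $Y \subset X$, the group $H^q(X,Y)$ consists of the $q$-cocycles on $X$ that are $\equiv 0$ on $Y$, modulo those that are $\equiv \delta \psi$ on $X$ for some $\psi$ with $\psi \equiv 0$ on $Y$.

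As usual for reduced cohomology, we allow degree $-1$. There a cochain is an element of $\Z_2$, $\delta$ sends it to the corresponding constant function, $\equiv$ means equality, and the only coboundary is $0$. Homotopy invariance then gives, in every degree,
\begin{equation} \label{2}
\text{a cocycle on a contractible set is a coboundary on that set.}
\end{equation}

\begin{definition}[Fadell and Rabinowitz \cite{FR}]
For a symmetric set $X \subset W \setminus \set{0}$, let $f : X/\Z_2 \to \RP^\infty$ classify the double cover $X \to X/\Z_2$, and let $\omega$ generate $H^1(\RP^\infty) = \Z_2$. The cohomological index $i(X)$ is the least $m \ge 0$ with $f^\ast(\omega^m) = 0$, or $\infty$ if there is none.
\end{definition}

Thus $i(X) = 0$ only for $X = \emptyset$, and $i(X) \le i(Y)$ whenever there is an odd continuous map $X \to Y$.

Put $\varphi^-(u_0,\dots,u_q) = \varphi(-u_0,\dots,-u_q)$, and call $\varphi$ {\em even} if $\varphi^- = \varphi$ on tuples of nonzero vectors. Fix any function $h : W \to \Z_2$ with $h(u) + h(-u) = 1$ for $u \ne 0$, and let
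\[
e = \delta h.
\]
Then $e$ is even. The next proposition is the standard translation of the definition of the index into cochains.

\begin{proposition} \label{Proposition 1}
Let $X \subset W \setminus \set{0}$ be symmetric and let $m \ge 1$. Then $i(X) \le m$ if and only if $e^m \equiv \delta y$ on $X$ for some even cochain $y$.
\end{proposition}

\begin{proof}
A tuple of nearby points of $X/\Z_2$ lifts to a tuple of nearby points of $X$, uniquely up to a common sign. So pullback identifies the cochains on $X/\Z_2$ with the even cochains on $X$, both taken up to $\equiv$, and it respects $\delta$ and products. It remains to see that $e$ represents $f^\ast(\omega)$. Two choices of $h$ differ by an even function, so the class of $e$ in $H^1(X/\Z_2)$ does not depend on $h$, and hence is natural under odd maps. For the cover $S^\infty \to \RP^\infty$ this class is nonzero, and so equals $\omega$. Indeed, $\delta h \equiv \delta y$ with $y$ even would make $h + y$ locally constant on the connected space $S^\infty$, although it has different values at antipodal points.
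\end{proof}

From now on we assume the hypotheses of Theorem \ref{Theorem 1}. Let
\[
K = \set{0} \cup (0,\infty)\, B_0
\]
be the closed cone over $B_0$.

\begin{lemma} \label{Lemma 1}
There is a $(k - 1)$-cochain $z$ that is a cocycle on $W \setminus K$ and is not a coboundary on $RA_0$.
\end{lemma}

\begin{proof}
If $k = 0$, then $K = W$ and we take $z = 1$. Let $k \ge 1$. The odd map $\pi_\M$ sends $W \setminus K$ into $\M \setminus B_0$, so $i(W \setminus K) \le k$. Hence $e^k \equiv \delta y$ on $W \setminus K$ for some even $y$. Set
\[
z = h\, e^{k-1} + y.
\]
Then $\delta z = e^k + \delta y \equiv 0$ on $W \setminus K$, and $z + z^- = e^{k-1}$ on tuples of nonzero vectors. If $z \equiv \delta \eta$ on the symmetric set $RA_0$, then
\[
e^{k-1} \equiv \delta(\eta + \eta^-) \quad \text{on } RA_0.
\]
For $k \ge 2$ this gives $i(RA_0) \le k - 1$ by Proposition \ref{Proposition 1}. For $k = 1$ it reads $1 \equiv 0$, so $A_0 = \emptyset$. Both conclusions contradict $i(RA_0) = i(A_0) = k$.
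\end{proof}

Split $A$ into the two pieces
\[
A_+ = RA_1, \qquad A_- = rA_1 \cup [r,R]\, A_0,
\]
each of which contains $RA_0$. The sets $A_+$, $A_-$, and $A^\ast$ are contractible. Indeed, no segment from $A_0$ to $w_0$ passes through $0$ since $w_0 \notin - A_0 = A_0$, so $u \mapsto \pi_\M((1 - s)\, u + sw_0)$, $0 \le s \le 1$, contracts $A_1$ to $w_0$. The homotopy $tu \mapsto ((1 - s)\, t + sr)\, u$ deforms each of $A_-$ and $A^\ast$ within itself onto $rA_1$, which is a copy of $A_1$ or a point.

It follows that $A_1$ meets $B_0$. Otherwise $z$ would be a cocycle on $A_+ \subset W \setminus K$, and hence a coboundary on $RA_0$ by \eqref{2}. For $w \in A_1 \cap B_0$ we have $rw \in A \cap B^\ast$ and $\rho w \in A^\ast \cap B$, so \eqref{1} becomes
\begin{equation} \label{3}
a < \inf_{B^\ast}\, E \le \sup_A\, E < \inf_B\, E \le \sup_{A^\ast}\, E < b.
\end{equation}

Next we cut $\delta z$ along $B$. We work with the closure $\overline{B} \subset B \cup \set{0}$ because $\M$ is not assumed to stay away from the origin. Note that $E \ge \inf_B E$ on $\overline{B}$, so $A \cap \overline{B} = \emptyset$.

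\begin{lemma} \label{Lemma 2}
There is a $k$-cochain $\xi$ such that $\xi \equiv 0$ on $W \setminus B^\ast$, $\delta \xi \equiv 0$ on $W \setminus \overline{B}$, and $\xi$ is not a coboundary on $A$.
\end{lemma}

\begin{proof}
The sets $B^\ast$ and $B' = \overline{B} \cup [\rho,\infty)\, B_0$ are closed, with union $K$ and intersection $\overline{B}$. Let $\chi$ be the indicator function of $\set{u : \dist(u,B^\ast) \le \dist(u,B')}$, and set
\[
\xi = \chi\, \delta z.
\]
We have $\delta z = 0$ near each point outside $K$, $\chi = 0$ near each point of $B' \setminus B^\ast$, and $\chi = 1$ near each point of $B^\ast \setminus B'$. Therefore
\begin{equation} \label{4}
\xi \equiv 0 \quad \text{on } W \setminus B^\ast, \qquad \xi \equiv \delta z \quad \text{on } W \setminus B'.
\end{equation}
These two open sets cover $W \setminus \overline{B}$, so $\delta \xi \equiv 0$ there.

Suppose that $\xi \equiv \delta \eta$ on $A$. The set $A_+$ misses $B^\ast$ since $R > \rho$, and $A_-$ misses $B'$ since $r < \rho$ and $A_0 \cap B_0 = A \cap \overline{B} = \emptyset$. So \eqref{4} shows that $\eta$ is a cocycle on $A_+$ and $z + \eta$ is a cocycle on $A_-$. By \eqref{2}, both are coboundaries on $RA_0$. Then so is their sum $z$, contrary to Lemma \ref{Lemma 1}.
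\end{proof}

Finally we recall the fact we need from Morse theory.

\begin{definition}
Write $E^c = \set{u \in W : E(u) \le c}$. An isolated critical point $u$ at level $c$ has critical groups $C^q(E,u) = H^q(E^c,E^c \setminus \set{u})$, $q \ge 0$.
\end{definition}

\begin{proposition}[see {\cite[Proposition 3.13]{PAO}}] \label{Proposition 2}
Suppose that $H^q(E^\beta,E^\alpha) \ne 0$, where $\alpha < \beta$, and that {\em \PS{c}} holds for every $c \in [\alpha,\beta]$. Then $E^{-1}([\alpha,\beta])$ contains a critical point. If it contains only finitely many and $\alpha, \beta$ are regular values, then one of them has $C^q(E,u) \ne 0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Theorem 1}]
Take any $\alpha < \inf_{B^\ast} E$, $\beta \in (\sup_A E,\inf_B E)$, and $\gamma > \sup_{A^\ast} E$. Then $\alpha < \beta < \gamma$ by \eqref{3}, and
\[
E^\alpha \subset W \setminus B^\ast, \qquad A \subset E^\beta \subset W \setminus \overline{B}, \qquad A \subset A^\ast \subset E^\gamma.
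\]
So the cochain $\xi$ of Lemma \ref{Lemma 2} defines classes
\[
[\xi] \in H^k(E^\beta,E^\alpha), \qquad [\delta \xi] \in H^{k+1}(E^\gamma,E^\beta).
\]
The first is nonzero because $\xi$ is not a coboundary on $A$. If the second were zero, there would be an $\eta$ with $\delta \eta \equiv \delta \xi$ on $E^\gamma$ and $\eta \equiv 0$ on $E^\beta$. Then $\xi + \eta$ would be a cocycle on $A^\ast$, and hence a coboundary there by \eqref{2}. Since $\eta \equiv 0$ on $A$, this would make $\xi$ a coboundary on $A$. So both classes are nonzero.

Now let $(c,d,q)$ be either $(\inf_{B^\ast} E,\, \sup_A E,\, k)$ or $(\inf_B E,\, \sup_{A^\ast} E,\, k + 1)$. By \eqref{3} and what we have just proved, for all small $\eps > 0$,
\[
[c - \eps,d + \eps] \subset (a,b), \qquad H^q(E^{d + \eps},E^{c - \eps}) \ne 0.
\]
Proposition \ref{Proposition 2} gives a critical point with value in $[c - \eps,d + \eps]$. Along a sequence $\eps \to 0$ these values converge to a level in $[c,d]$, and the Palais-Smale condition yields a critical point at that level. If $E^{-1}((a,b))$ contains only finitely many critical points, fix $\eps$ so small that $[c - \eps,c) \cup (d,d + \eps]$ contains no critical value. Then Proposition \ref{Proposition 2} gives a critical point $u$ with $c \le E(u) \le d$ and $C^q(E,u) \ne 0$. The two choices of $(c,d,q)$ give $u_1$ and $u_2$.
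\end{proof}

\end{document}
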